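\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Sol}{Sol}
\newcommand{\step}[1]{\begin{center}\emph{#1}\end{center}}

\begin{document}

\title{Coarse embeddings in $3$--manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite graph of torsion-free hyperbolic groups with cyclic edge groups coarsely embeds in a $3$--manifold group if and only if it is virtually a $3$--manifold group. The main step answers a question of Kapovich--Kleiner: the Baumslag--Solitar group $\BS(p,q)$ with $|p|\ne|q|$ has no coarse embedding in the fundamental group of any compact $3$--manifold. The critical target is $\Sol$, which receives a regular map from $\BS(1,m)$ but no coarse embedding.
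\end{abstract}

\maketitle

\section{Introduction}

Amalgamation over a cyclic subgroup is the algebraic counterpart of gluing $3$--manifolds along an annulus. Let $\cG$ be the class of fundamental groups of finite graphs of groups whose vertex groups are torsion-free hyperbolic and whose edge groups are cyclic. This class contains all torsion-free hyperbolic groups, the Baumslag--Solitar groups
\[
\BS(p,q)=\la\, a,s\mid sa^ps^{-1}=a^q\,\ra\qquad(p,q\neq0),
\]
and the surface amalgams of Hruska--Stark--Tran \cite{HST}. Those authors show that most surface amalgams are not $3$--manifold groups, although each has a finite-index subgroup that is. Their obstruction thus disappears in a finite cover, and one is led to ask what can prevent a group from being a \emph{virtual} $3$--manifold group.

There is one purely metric necessary condition: the group must coarsely embed in a $3$--manifold group. We prove that in $\cG$ this condition is sufficient. Throughout, a \emph{$3$--manifold group} is the fundamental group of a compact $3$--manifold, possibly with boundary.

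\begin{thm}\label{thm:main}
A group in $\cG$ coarsely embeds in a $3$--manifold group if and only if it has a finite-index subgroup that is a $3$--manifold group.
\end{thm}

The embedding is not assumed to be equivariant, undistorted, or coarsely surjective. In this respect Theorem~\ref{thm:main} strengthens, within $\cG$, the quasi-isometric rigidity of $3$--manifold groups proved by Ha\"issinsky--Lecuire \cite{HL}.

The essential case is that of the Baumslag--Solitar groups. Kapovich--Kleiner \cite{KK05} prove that $\BS(p,q)$ with $|p|\neq|q|$ does not act properly on a coarse $PD(3)$ space. They observe that it nevertheless coarsely embeds in a uniformly contractible $3$--manifold of bounded geometry, and they ask whether it coarsely embeds in the fundamental group of a compact $3$--manifold. The answer is no.

\begin{thm}\label{thm:BS}
If $|p|\ne|q|$, then $\BS(p,q)$ does not coarsely embed in any $3$--manifold group.
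\end{thm}

Some targets were already excluded. Hume--Sisto \cite{HS} treat hyperbolic groups, and the Poincar\'e profiles of Hume--Mackay--Tessera \cite{HMT} treat $\HH^2\times\R$ as well. Poincar\'e profiles, like growth, asymptotic dimension, and the separation profile of Benjamini--Schramm--Tim\'ar \cite{BST}, are monotone under \emph{regular} maps, a wider class than coarse embeddings. The next theorem shows that no such invariant can prove Theorem~\ref{thm:BS}.

\begin{thm}\label{thm:Sol}
Let $m\ge2$. There is a regular map $\BS(1,m)\to\Sol$, but there is no coarse embedding.
\end{thm}

Theorem~\ref{thm:main} in full generality uses the solution of Cannon's conjecture, which is at present a preprint \cite{OAI}. That result is not needed when the vertex groups are virtually compact special, for instance free groups or surface groups. It plays no role in Theorems \ref{thm:BS} and~\ref{thm:Sol}. Some hypothesis on the group is necessary in Theorem~\ref{thm:main}, because the lamplighter group coarsely embeds in $\Sol$ \cite{HMT}. We do not prove the theorem for arbitrary finitely presented groups.

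\subsection{Methods of proof}

\subsubsection{The geometry $\Sol$}
The group $\BS(1,m)$ is a tree of lines. On going up one level, a line branches into $m$ lines and its length is divided by $m$. Suppose that an embedding in $\Sol$ carries upward paths to upward paths. Since lines are connected, some path must gain height at rate at most $\log m$. Since the branches must leave gaps between them, every path must gain height at a strictly greater rate. This is a contradiction.

The difficulty is that an arbitrary coarse embedding gives no control on heights. We first bound the speed of a typical path by $\log m$, using an invariant measure on the space of limits of the embedding and the level sets of a horizontal coordinate. The bound is sharp, so a volume count prevents typical paths from turning around. We then pass from typical paths to all paths. Spaces of limit maps were introduced by Gromov, and invariant measures on them were used for amenable groups by Shalom \cite{Shalom}. The study of almost monotone paths in boxes follows ideas of Eskin--Fisher--Whyte \cite{EFW} for quasi-isometries.

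\subsubsection{Other $3$--manifolds}
Boxes in $\BS(1,m)$ are hard to cut in half. In the universal cover of any other closed aspherical $3$--manifold, their images can be cut cheaply. In hyperbolic pieces we use the centerpoint method, as in \cite{BST}.

\subsubsection{Building a $3$--manifold}
For hyperbolic groups, Theorem~\ref{thm:main} is a combination of earlier results, chiefly those of Bestvina--Kapovich--Kleiner \cite{BKK} and Ha\"issinsky \cite{Hai}, with Cannon's conjecture. In general, Theorem~\ref{thm:BS} shows that the commensurators of edge groups are virtually Seifert fibered. We place the edge groups on the boundaries of the hyperbolic pieces by a doubling argument. We then match finite covers using Wise's omnipotence theorem, a gluing strategy also used in \cite{Hai,HL}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} contains two reductions, and Section~\ref{sec:models} describes the model spaces. Theorem~\ref{thm:Sol} is proved in Section~\ref{sec:Sol}, Theorem~\ref{thm:BS} in Section~\ref{sec:other}, and Theorem~\ref{thm:main} in Section~\ref{sec:virtual}.

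\section{Preliminaries}\label{sec:prelim}

\begin{defn}
Let $G$ be a finitely generated group with a word metric, and let $Y$ be a metric space. A Lipschitz map $f\colon G\to Y$ is \emph{regular} if for each $R$ the preimages of the $R$--balls have uniformly bounded cardinality. It is a \emph{coarse embedding}, or \emph{uniformly proper}, if they have uniformly bounded diameter.
\end{defn}

The inclusion of a finitely generated subgroup is a coarse embedding, and coarse embeddings compose. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on the map under discussion and on constants already fixed, and never on the parameter $n$. We write $u\asymp v$ for $cv\le u\le Cv$.

\begin{lem}\label{lem:closed}
If a one-ended finitely generated group $G$ coarsely embeds in a $3$--manifold group, then it coarsely embeds in $\widetilde M$ for some closed orientable aspherical $3$--manifold $M$.
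\end{lem}

\begin{proof}
After passing to a subgroup of index at most two, the target is a free product of finite groups, cyclic groups, and fundamental groups of compact orientable aspherical $3$--manifolds with incompressible, possibly empty, boundary. Each factor of the last kind embeds in the fundamental group of the double. It therefore suffices to show that the image of $G$ lies near a coset of one factor.

View the free product as a tree of spaces whose edge spaces are points. The preimage of a ball of fixed radius about an edge point has uniformly bounded diameter. As $G$ is one-ended and homogeneous, the part of the image on one side of the edge point lies within a uniform distance of that point. Orient the edge toward the other side. There is no infinite oriented ray, since a fixed image point would be uniformly close to all but finitely many of its edge points. Hence some vertex is a sink, and the image lies in a bounded neighborhood of its vertex space.
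\end{proof}

A \emph{generalized Baumslag--Solitar group} is the fundamental group of a finite graph of infinite cyclic groups.

\begin{lem}\label{lem:GBS}
A generalized Baumslag--Solitar group either is virtually $F\times\Z$ with $F$ free, or receives a coarse embedding from $\BS(1,m)$ for some $m\ge2$.
\end{lem}

\begin{proof}
By Whyte \cite{Whyte}, such a group is virtually $F\times\Z$, or is $\BS(1,k)$ with $|k|\ge2$, or is quasi-isometric to $\BS(2,3)$. The group $\BS(1,k)$ contains $\BS(1,k^2)$. The group $\BS(2,4)$ is of the third kind, and it contains $\la a^2,s\ra\cong\BS(1,2)$.
\end{proof}

In a group that is virtually $F\times\Z$, infinite cyclic subgroups are undistorted. So a relation $gh^pg^{-1}=h^q$ with $h$ of infinite order forces $|p|=|q|$. In particular, $\BS(p,q)$ with $|p|\neq|q|$ falls under the second alternative of Lemma~\ref{lem:GBS}.

\section{Model spaces}\label{sec:models}

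\subsection{The group $\BS(1,m)$}
Fix $m\ge2$ and let $\Gamma=\la\, a,s\mid sas^{-1}=a^m\,\ra$. Give $\Gamma$ the word metric for the generators $a$ and $a^js$, where $0\le j<m$. A \emph{line} is a left coset of $\la a\ra$. The lines are the vertices of the Bass--Serre tree, and each generator moves at most one step in this tree.

An \emph{up-path} is a path whose steps are right multiplications by the elements $a^js$, and a \emph{down-path} is the reverse of one. The infinite up-paths from $g$ are indexed by the $m$--adic integers $r\in\Z_m$. The $k$th vertex of the path with \emph{code} $r$ is $ga^{r_k}s^k$, where $r_k\in[0,m^k)$ is the residue of $r$ modulo $m^k$. If two codes differ modulo $m^k$, then the paths are at distance at least $2K$ at time $k+K$. The $m^n$ down-paths of length $n$ from $g$ end at the distinct points $gs^{-n}a^{-r}$ with $0\le r<m^n$.

Let $(j_k)_{k\in\Z}$ be independent and uniform in $\{0,\dots,m-1\}$. Define $Z_0=1$ and $Z_k=Z_{k-1}a^{j_k}s$ for all $k\in\Z$. Then $(Z_n)_{n\ge0}$ is a uniformly random up-path and $(Z_{-n})_{n\ge0}$ is a uniformly random down-path. The symbol $\E$ denotes expectation over these paths.

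\begin{defn}[Boxes]
Let $N=m^n$ and $I_n=\{0,\dots,\lfloor N/2\rfloor-1\}$. For $i,i'\in I_n$, let $\gamma(i,i')$ be the up-path of length $n$ with code $i+i'$ from the \emph{root} $a^{-i}$ to the \emph{leaf} $a^{i'}s^n$. The \emph{box} $B_n$ is the set of vertices of these paths. It has at most $2(n+1)N$ elements and diameter at most $3n$.
\end{defn}

\begin{lem}\label{lem:cut}
Suppose $A\subset B_n$ contains between $1/10$ and $9/10$ of the roots. Then at least $cN$ vertices are endpoints of steps of the paths $\gamma(i,i')$ that join $A$ to its complement.
\end{lem}

\begin{proof}
One of $A$ and $B_n\setminus A$ contains half of the leaves, and the other contains a tenth of the roots. So at least $|I_n|^2/20$ of the paths have such a step. A path through a given vertex is determined by its code, so each vertex lies on at most $N$ paths.
\end{proof}

\subsection{The group $\Sol$}
We use the group law
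\[
(x,y,t)(x',y',t')=(x+e^tx',\;y+e^{-t}y',\;t+t')
\]
on $\R^3$, with a left-invariant Riemannian metric. The automorphism $(x,y,t)\mapsto(y,x,-t)$ is called the \emph{flip}. Given a map $\Gamma\to\Sol$, we write $x(g)$, $y(g)$, $t(g)$ for the coordinates of the image of $g$, and call $t(g)$ its \emph{height}.

\begin{lem}\label{lem:basic}
A coarse embedding $\Gamma\to\Sol$ has the following properties.
\begin{enumerate}
\item Along a path $g_0,\dots,g_n$ we have $|t(g_{k+1})-t(g_k)|\le C$, and
\[
|x(g_n)-x(g_0)|\le C\sum_k e^{t(g_k)},\qquad |y(g_n)-y(g_0)|\le C\sum_k e^{-t(g_k)}.
\]
\item Let $x_0,y_0,t_0\in\R$ and $A,B,H\ge1$. At most $CABH$ elements $g$ satisfy
\[
|x(g)-x_0|\le Ae^{t(g)},\qquad|y(g)-y_0|\le Be^{-t(g)},\qquad|t(g)-t_0|\le H.
\]
\item For each $A$, the distance $d(g,g')$ is uniformly bounded over all pairs satisfying
\[
|x(g)-x(g')|\le Ae^{t(g)},\qquad|y(g)-y(g')|\le Ae^{-t(g)},\qquad|t(g)-t(g')|\le A.
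\]
\item For every $g$ and $R$, at most $Cn^5e^R$ up-paths of length $n$ from $g$ have $\max t-\min t\le R$.
\end{enumerate}
\end{lem}

\begin{proof}
Statements (1) and (3) restate the definition of a coarse embedding. The region in (2) is covered by $CABH$ left translates of $[-1,1]^3$. For (4), let $g'$ be the endpoint of the path, and sort the paths by the integers $\alpha=\lceil\max t-t(g')\rceil$ and $\beta=\lceil t(g')-\min t\rceil$. There are at most $Cn^2$ classes, and $\alpha+\beta\le R+2$. By (1), we may apply (2) to the endpoints in each class with $A=Cne^\alpha$, $B=Cne^\beta$, and $H=Cn$.
\end{proof}

The \emph{shadow} of $g$ is the closed interval of radius $C_0e^{t(g)}$ about $x(g)$. Here $C_0$ is fixed so large that the shadow contains $x(g')$ whenever $d(g,g')\le2$.

\begin{cons}[A regular map]\label{cons:regular}
Identify $\Gamma$ with $\Z[1/m]\rtimes\Z$, so that $(u,k)a=(u+m^k,k)$ and $(u,k)s=(u,k+1)$. Write the residue of $u$ modulo $m^k\Z$ as a finite sum $\sum_{i<k}d_im^i$ with digits $0\le d_i<m$, and set
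\[
(u,k)\longmapsto\Bigl(u,\ \sum_{i<k}d_im^{-i},\ k\log m\Bigr).
\]
Multiplication by $a$ changes only $x$, by $e^t$. Multiplication by $s$ changes $t$ by $\log m$ and $y$ by at most $me^{-t}$. So the map is Lipschitz. At a given height, the $y$--coordinate is a multiple of $me^{-t}$ and determines the line, along which the $x$--coordinates are $e^t$ apart. So the map is regular.
\end{cons}

\section{Baumslag--Solitar groups and $\Sol$}\label{sec:Sol}

Throughout this section, $f\colon\Gamma\to\Sol$ is a coarse embedding. We will reach a contradiction.

The group $\Gamma$ acts on the right on maps $\omega\colon\Gamma\to\Sol$ by $(\omega g)(h)=\omega(g)^{-1}\omega(gh)$. Let $\Omega$ be the closure of $\{fg\mid g\in\Gamma\}$ under pointwise convergence. It is a compact metrizable $\Gamma$--space with a dense orbit. Every $\omega\in\Omega$ is a coarse embedding with $\omega(1)=1$, and Lemma~\ref{lem:basic} holds with constants independent of $\omega$. Passing from $\omega$ to $\omega g$ amounts to measuring heights from $t(g)$, and $x$-- and $y$--distances in the units $e^{t(g)}$ and $e^{-t(g)}$.

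\subsection{The speed of a typical path}

Let $P$ be an ergodic $\Gamma$--invariant probability measure on $\Omega$, and choose $\omega$ according to $P$, independently of $(j_k)$. The invertible transformation $(\omega,(j_k))\mapsto(\omega Z_1,(j_{k+1}))$ preserves the measure. It is ergodic by the random ergodic theorem, since the elements $a^js$ generate $\Gamma$. By Birkhoff's theorem there is a constant $\lambda$ such that almost surely
\[
t(Z_n)/n\to\lambda\qquad\text{and}\qquad t(Z_{-n})/n\to-\lambda .
\]

\begin{prop}\label{prop:speed}
We have $|\lambda|\le\log m$.
\end{prop}

\begin{proof}
Suppose not. After applying the flip, we may assume that $\lambda>\log m$. By Lemma~\ref{lem:basic}(1), the limit $\varphi=\lim x(Z_{-n})$ exists almost surely.

\step{Step 1: Down-paths spread out.}

We claim that $\varphi$ is not almost surely a function of $\omega$ alone. We have
\[
\frac{|x(Z_{-n})-\varphi|}{e^{t(Z_{-n})}}\le C\sum_{k\le-n}e^{t(Z_k)-t(Z_{-n})},
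\qquad
\frac{|y(Z_{-n})|}{e^{-t(Z_{-n})}}\le C\sum_{k\ge-n}e^{t(Z_{-n})-t(Z_k)} .
\]
The right sides are almost surely finite, and their distributions do not depend on $n$. So there is $A$ such that, for every $n$, both left sides are at most $A$ with probability at least $1/2$. If $\varphi$ depended only on $\omega$, then Lemma~\ref{lem:basic}(2) would give $m^n/2\le CA^2n$ for all $n$. This proves the claim.

Take two independent down-paths $Z$ and $Z'$ for the same $\omega$. Their limits differ with positive probability. Hence there are $\delta\in(0,1)$ and $K$ such that, for every $n>K$, the following holds with probability at least $2\delta$:
\begin{equation}\label{eq:good}
\begin{gathered}
6\delta\le|x(Z_{-n})-x(Z'_{-n})|\le4/\delta,\qquad|x(Z_{-n})|\le2/\delta,\\
|x(Z_{-k})-x(Z_{-n})|\le2\delta\ \text{ and }\ |x(Z'_{-k})-x(Z'_{-n})|\le2\delta\quad\text{for }K\le k\le n.
\end{gathered}
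\end{equation}

\step{Step 2: Few vertices carry the $x$--coordinate.}

Fix $\lambda'$ with $\log m<\lambda'<\lambda$. Consider the triangle
\[
\Delta_n=\{\,s^{-k}a^{-r}\mid0\le k\le n,\ 0\le r<m^k\,\}.
\]
Call its vertex $v=s^{-k}a^{-r}$ \emph{light} if $k\ge k_0$ and $t(v)\le-\lambda'k$, and \emph{heavy} otherwise. Choose $k_0$ so that $2C_0\sum_{k\ge k_0}m^ke^{-\lambda'k}\le\delta/2$. Then the shadows of the light vertices have total length at most $\delta/2$.

The probability that $Z_{-k}$ is heavy tends to zero, so the expected number of heavy vertices is $o(m^n)$. Hence there is a sequence $\epsilon_n\to0$ such that, with probability at least $\delta$, condition \eqref{eq:good} holds and $\Delta_n$ has at most $\epsilon_nm^n$ heavy vertices. Call such a configuration \emph{good}.

We now move the base point to the bottom. Write $Z_{-n}=s^{-n}a^{-r}$ and $Z'_{-n}=s^{-n}a^{-r'}$. Since $P$ is invariant, the map $\omega'=\omega Z_{-n}$ has law $P$ and is independent of $(r,r')$. The difference $i=r-r'$ takes fewer than $2m^n$ values. So we can fix $\omega'$ and $i$ for which the set $\mathcal R$ of values of $r$ giving a good configuration has at least $\delta m^n/2$ elements.

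From now on use the coordinates of $\omega'$. For $r\in\mathcal R$, the two down-paths start at the apex $v_r=a^rs^n$ and end at $1$ and $a^i$. Put $W=|x(a^i)-x(1)|$. By \eqref{eq:good},
\begin{equation}\label{eq:apex}
\delta W/4\le e^{t(v_r)}\le W/(6\delta),\qquad|x(v_r)-x(1)|\le(2/\delta)e^{t(v_r)} .
\end{equation}
From time $K$ on, the $x$--coordinates of the two paths stay within $W/3$ of $x(1)$ and $x(a^i)$, respectively. The shadows of the light vertices of $v_r\Delta_n$ have total length at most $W/12$.

\step{Step 3: A level set joins any two apexes.}

For $r\in\mathcal R$ and $K\le k\le n$, the two down-paths are at distinct points of one line at time $k$. Call the segment of the line between them the $k$th \emph{row}. Join each vertex of row $k+1$ to its predecessor in row $k$ on the down-path from $v_r$. This predecessor map is monotone and onto, so the rows are joined by triangles and quadrilaterals. After adding diagonals we obtain a triangulated disc $D_r$. Its vertices lie in $v_r\Delta_n$, and its edges have length at most $2$ in $\Gamma$.

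Let $r,\tilde r\in\mathcal R$. Glue disjoint copies of $D_r$ and $D_{\tilde r}$ along their last rows, both of which are the segment from $1$ to $a^i$. The resulting disc is bounded by two top rows and two sides. Extend $x$ and $y$ affinely over its triangles. Let $J$ be the open middle third of the interval between $x(1)$ and $x(a^i)$. The two sides are mapped by $x$ to different components of $\R\setminus J$. So for every $x_0\in J$ that is not the $x$--coordinate of a vertex, the level set $\{x=x_0\}$ contains an arc joining the two top rows. If this arc crosses a triangle, then $x_0$ lies in the shadow of each vertex $v$ of the triangle, and $y$ varies by at most $Ce^{-t(v)}$ on the triangle.

The shadows of the light vertices miss a subset of $J$ of measure at least $W/6$. On the other hand,
\[
\int_J\ \sum_{\substack{v\text{ heavy}\\ x_0\in\operatorname{shadow}(v)}}e^{-t(v)}\,dx_0\ \le\ 2C_0\cdot2\epsilon_nm^n .
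\]
We can therefore choose $x_0$ so that $y$ varies by at most $C\epsilon_nm^n/W$ along the arc. The top rows lie within a bounded distance of the apexes, so by \eqref{eq:apex}
\[
|y(v_r)-y(v_{\tilde r})|\le C(\epsilon_nm^n+1)/W .
\]
Together with \eqref{eq:apex}, Lemma~\ref{lem:basic}(2) now gives $\delta m^n/2\le|\mathcal R|\le C(\epsilon_nm^n+1)$. This is false for large $n$.
\end{proof}

\subsection{Paths do not turn around}

Fix $\epsilon=(\log m)/10$. A path $g_0,\dots,g_n$ is \emph{ascending} if
\[
t(g_n)-t(g_0)\ge\tfrac n2\log m\qquad\text{and}\qquad t(g_0)-\epsilon n\le t(g_k)\le t(g_n)+\epsilon n\quad\text{for all }k .
\]
It is \emph{descending} if the same holds with $-t$ in place of $t$. We will use the following case of Lemma~\ref{lem:basic}(2): for any $x_0$ and $y_0$, only $o(m^n)$ elements $g$ of a set of diameter $O(n)$ satisfy
\begin{equation}\label{eq:thin}
|x(g)-x_0|\le Cne^{t(g)+\epsilon n}\qquad\text{and}\qquad|y(g)-y_0|\le Cne^{-t(g)+\epsilon n}.
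\end{equation}

\begin{prop}\label{prop:boxes}
After possibly composing $f$ with the flip, the proportion of the paths $\gamma(i,i')$ in $B_n$ that are ascending tends to $1$ as $n\to\infty$, uniformly in $\omega\in\Omega$.
\end{prop}

\begin{proof}
\step{Step 1: Most paths are ascending or descending.}

Choose $i$ uniformly in $[0,N)$, and let $g_k=a^{-i}Z_k$ for $0\le k\le n$. The paths $\gamma(i,i')$ form a definite proportion of these paths. So it suffices to show that $(g_k)$ is ascending or descending with probability tending to $1$, uniformly in $\omega$.

Suppose this fails for maps $\omega_n$ along a subsequence. Let $P_n$ be the average over $0\le k<n$ of the laws of $\omega_ng_k$, and pass to a further subsequence so that $P_n$ converges to a measure $P$. The laws of $g_ka$ and $g_k$ differ by at most $Cm^{k-n}$ in total variation, and so do those of $g_ks$ and $g_{k+1}$. Hence $P$ is $\Gamma$--invariant. Let $\eta>0$. By Proposition~\ref{prop:speed} and ergodic decomposition, there is $b$ such that $\int\E|t(Z_b)|\,dP\le b(\log m+\eta)$. So for large $n$, the random variable
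\[
V=\frac1b\sum_{k=0}^{n-b}|t(g_{k+b})-t(g_k)|,
\]
computed for $\omega_n$, has expectation at most $n(\log m+2\eta)$.

Now $V$ is the total variation of the moving average of $t(g_k)$ over $b$ consecutive times, and this average differs from $t(g_k)$ by at most $Cb$. By Lemma~\ref{lem:basic}(4), with probability $1-o(1)$ we have $\max t-\min t\ge n\log m-\sqrt n$, and hence $V\ge n\log m-o(n)$. Markov's inequality then gives $V\le n\log m+\epsilon n/2$ with probability at least $1-4\eta/\epsilon-o(1)$.

Consider a path satisfying both bounds. If its minimum height occurs before its maximum, then
\[
\bigl(t(g_0)-\min t\bigr)+\bigl(\max t-\min t\bigr)+\bigl(\max t-t(g_n)\bigr)\le V+Cb,
\]
so it is ascending when $n$ is large. Otherwise it is descending. As $\eta$ was arbitrary, we have a contradiction.

\step{Step 2: One type dominates each box.}

Fix two roots. If a leaf $g$ is reached by an ascending path from the first root and by a descending path from the second, then $g$ satisfies \eqref{eq:thin}, with $x_0$ taken from the first root and $y_0$ from the second. So there are only $o(N)$ such leaves. Similarly, for two fixed leaves, only $o(N)$ roots have an ascending path to the first and a descending path to the second.

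Choose $i_1,i_2,i_1',i_2'\in I_n$ independently and uniformly. With probability $1-o(1)$, the paths $\gamma(i_1,i_1')$, $\gamma(i_2,i_1')$, and $\gamma(i_2,i_2')$ all have the same type. The first and the last are independent. Thus one type, denoted $\sigma(\omega,n)$, has proportion $1-o(1)$, uniformly in $\omega$.

\step{Step 3: The type is constant.}

Let $n$ be large. A definite proportion of the paths of $B_{n+1}$ are obtained by adding a final step to a path of $B_n$. Hence $\sigma(\omega,n+1)=\sigma(\omega,n)$. The paths $\gamma(mi,mi')$ of $B_{n+1}$ with $i,i'\in I_n$ also form a definite proportion, and they are obtained by adding an initial step to the paths of $sB_n$. Hence $\sigma(\omega,n+1)=\sigma(\omega s,n)$. The boxes $B_n$ and $aB_n$ share almost all of their paths, so $\sigma(\omega a,n)=\sigma(\omega,n)$.

Thus $\sigma$ is a $\Gamma$--invariant function of $\omega$ alone. It is locally constant, because for a fixed large $n$ it is the sign of the average height gain of the paths $\gamma(i,i')$, which is continuous and nowhere zero. Since $\Omega$ has a dense orbit, $\sigma$ is constant.
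\end{proof}

We assume from now on that $f$ is as in Proposition~\ref{prop:boxes}.

\begin{prop}\label{prop:drift}
There is $b\ge1$ such that $\E\,t(Z_b)\ge1$ and $\E\,t(Z_{-b})\le-1$ for every $\omega\in\Omega$.
\end{prop}

\begin{proof}
If either inequality holds for some $b$ and all $\omega$, then it holds for all multiples of $b$. So we may treat the two inequalities separately.

Suppose that for each $n$ there is $\omega_n$ with $\E\,t(Z_n)<1$. A limit of the averaged laws of $\omega_nZ_k$, for $0\le k<n$, is a stationary measure $\nu$ for the random up-path with $\int\E\,t(Z_1)\,d\nu\le0$. We may take $\nu$ ergodic. Birkhoff's theorem provides $\omega$ for which $t(Z_n)/n$ converges almost surely to a nonpositive constant. With probability tending to $1$, we then have $t(Z_k)\ge t(Z_n)-\epsilon n$ for all $k\le n$. So all but $o(N)$ leaves of $B_n$ satisfy the second inequality of \eqref{eq:thin} with $y_0=y(1)$. By Proposition~\ref{prop:boxes}, some root is joined to at least half of the leaves by ascending paths. These leaves satisfy the first inequality, with $x_0$ taken from that root. This is a contradiction.

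If the second inequality fails for every $b$, the same argument gives $\omega$ for which $t(Z_{-n})/n$ converges almost surely to a nonnegative constant. Then all but $o(N)$ roots of the box $s^{-n}B_n$ satisfy the first inequality of \eqref{eq:thin} with $x_0=x(1)$. Some leaf of this box is reached from at least half of the roots by ascending paths, and these roots satisfy the second inequality. This is again a contradiction.
\end{proof}

\subsection{Heights are determined by lengths of lines}

We now use only the coordinates of $f$. By Proposition~\ref{prop:drift} and Azuma's inequality, for every $g$ the probability that $t(gZ_n)-t(g)\le cn$ is at most $Ce^{-cn}$. The analogous estimate holds for down-paths. Call an infinite up-path $(g_n)$ \emph{steep} if
\[
t(g_n)\ge t(g_0)+cn-C\qquad\text{for all }n,
\]
and define steep down-paths using $-t$. With suitable fixed constants, we obtain the following facts.
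\begin{enumerate}
\item[(a)] A random up-path or down-path from any vertex is steep with probability at least $9/10$.
\item[(b)] Along a steep up-path from $g$, the coordinate $y$ converges and stays within $Ce^{-t(g)}$ of $y(g)$. Along a steep down-path from $g$, the coordinate $x$ stays within $C_1e^{t(g)}$ of $x(g)$.
\item[(c)] For each $h$, the expected number of visits of a random up-path to heights in $[h,h+1]$ is at most $C$.
\end{enumerate}
Fact (c) follows by applying the tail estimate at the first visit.

\begin{lem}\label{lem:line}
For each $A$ there is $D(A)$ such that if $g=g'a^i$ and
\[
|x(g)-x(g')|\le A\bigl(e^{t(g)}+e^{t(g')}\bigr),
\]
then $|i|\le D(A)$.
\end{lem}

\begin{proof}
By symmetry assume that $t(g')\le t(g)$. Choose $r\in\Z_m$ at random. Follow the up-path from $g'$ with code $r$ and the up-path from $g$ with code $r-i$. Each is a uniformly random up-path. Once $m^n\ge|i|$, their $n$th vertices are equal or adjacent. So almost surely $y$ has the same limit $\psi$ along both.

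Let $w$ be the first vertex of the path from $g'$ with height at least $t(g)$, and let $\tau$ be the time at which it is reached. Then $|t(w)-t(g)|\le C$. Each of the following events has probability at least $9/10$: the path from $g$ is steep; the continuation from $w$ is steep; the sum of $e^t$ along the path from $g'$ to $w$ is at most $Ce^{t(g)}$. Here we use (a), the strong Markov property, and (c) with Markov's inequality.

Choose $r$ for which all three events occur. Then $y(w)$ and $y(g)$ are within $Ce^{-t(g)}$ of $\psi$, and $|x(w)-x(g)|\le(C+2A)e^{t(g)}$. By Lemma~\ref{lem:basic}(3), the distance $d(w,g)$ is bounded in terms of $A$. The exponent sum of $s$ shows that $\tau\le d(w,g)$. Hence $d(g',g)$ is bounded, and so is $|i|$.
\end{proof}

\begin{lem}\label{lem:length}
There is an integer $E\ge1$ such that, for all $g\in\Gamma$ and $n\ge0$,
\[
e^{t(g)}\asymp\sum_{|l|\le Em^n}e^{t(gs^{-n}a^l)} .
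\]
\end{lem}

\begin{proof}
First consider any line $w\la a\ra$, and let $J_l$ be the shadow of $wa^l$. Consecutive shadows intersect, while by Lemma~\ref{lem:line} the shadows $J_l$ and $J_{l'}$ are disjoint if $|l-l'|>D$, where $D=D(C_0)$. So for each $k$, the sets $\bigcup_{l<k-D}J_l$ and $\bigcup_{l\ge k}J_l$ are disjoint intervals, and their order in $\R$ does not depend on $k$. It follows that $J_l$ lies between $x(wa^i)$ and $x(wa^j)$ whenever $i+D<l<j-D$. No point lies in more than $D+1$ shadows. Therefore
\begin{equation}\label{eq:monotone}
|x(wa^j)-x(wa^i)|\asymp\sum_{l=i}^je^{t(wa^l)}\qquad\text{whenever }j-i\ge2D+2 .
\end{equation}

Choose $E>\max\{D,\,D(C_1+1)\}$. For each $p\in\Z$, follow a steep down-path from $ga^p$ for $n$ steps. It ends at a vertex $u_p=gs^{-n}a^{l_p}$ with
\[
(p-1)m^n<l_p\le pm^n\qquad\text{and}\qquad|x(u_p)-x(ga^p)|\le C_1e^{t(ga^p)} .
\]
Thus $|x(u_{E+1})-x(u_{-E})|\le Ce^{t(g)}$, and \eqref{eq:monotone} bounds the sum in the statement by $Ce^{t(g)}$. Conversely, Lemma~\ref{lem:line} gives
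\[
|x(ga^E)-x(g)|>(C_1+1)\bigl(e^{t(g)}+e^{t(ga^E)}\bigr).
\]
Hence $|x(u_E)-x(u_0)|>e^{t(g)}$, and Lemma~\ref{lem:basic}(1) gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sol}]
The regular map is given in Construction~\ref{cons:regular}. It remains to contradict the existence of $f$. For $w\in\Gamma$, write $h_k=h_k(w)=t(ws^k)$. All constants below are independent of $w$.

\step{Step 1: All up-paths are steep.}

Let $|r|\le m^k$. By Lemma~\ref{lem:length},
\[
e^{t(wa^rs^k)}\asymp\sum_{|l-r|\le Em^k}e^{t(wa^l)}\le\sum_{|l|\le Em^{k+1}}e^{t(wa^l)}\asymp e^{h_{k+1}}\asymp e^{h_k}.
\]
Exchanging the roles of $w$ and $wa^r$ gives the reverse inequality, so
\begin{equation}\label{eq:level}
|t(wa^rs^k)-h_k|\le C .
\end{equation}
Thus all up-paths from a vertex have the same heights, up to a bounded error. One of them is steep. Applying this to the vertex $ws^k$, we get
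\begin{equation}\label{eq:linear}
h_{k'}-h_k\ge c(k'-k)-C\qquad\text{for }k'\ge k .
\end{equation}

\step{Step 2: Some up-path is slow.}

By Lemma~\ref{lem:length}, for each $n$ there is $w=s^{-n}a^l$ with $|l|\le Em^n$ and $e^{t(w)}\ge cm^{-n}e^{t(1)}$. Write $l=qm^n+r$ with $|q|\le E$ and $0\le r<m^n$. Then $ws^n=s^{-n}a^rs^na^q$. By \eqref{eq:level}, applied at $s^{-n}$, its height differs from $t(1)$ by at most $C$. For this $w$ we therefore have
\begin{equation}\label{eq:slow}
h_n-h_0\le n\log m+C .
\end{equation}

\step{Step 3: Every up-path is fast.}

Let $w$ be arbitrary and put $\delta_k=e^{-h_k}$. For $r\in\Z_m$, let $\psi(r)$ be the limit of $y$ along the up-path from $w$ with code $r$. By \eqref{eq:level} and \eqref{eq:linear}, the $k$th vertex $v$ of this path satisfies
\[
|y(v)-\psi(r)|\le C_2\delta_k,\qquad|x(v)-x(w)|\le Ce^{h_k}.
\]
Suppose that $r\not\equiv r'\pmod{m^k}$. At time $k+K$ the two paths are at distance at least $2K$ in $\Gamma$. Their heights differ by at most $C$, and their $x$--coordinates differ by at most $Ce^{h_{k+K}}$. By Lemma~\ref{lem:basic}(3), for a suitable fixed $K$ their $y$--coordinates differ by more than $3C_2\delta_{k+K}$. Hence $|\psi(r)-\psi(r')|\ge c_0\delta_k$ for a constant $c_0>0$.

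So the set $\Psi=\psi(\Z_m)\subset\R$ is the union of $m^k$ pieces of diameter at most $2C_2\delta_k$, at mutual distance at least $c_0\delta_k$. Let $L_k$ be the Lebesgue measure of the $(c_0\delta_k/3)$--neighborhood of $\Psi$. Then $L_k\asymp m^k\delta_k$. By \eqref{eq:linear} there is a constant $K'$ with $\delta_{k+K'}\le\delta_k/2$ for all $k$. If $\mu$ is the supremum of one of the $m^k$ pieces, then the interval
\[
(\mu+c_0\delta_k/6,\ \mu+c_0\delta_k/3)
\]
is counted in $L_k$ but not in $L_{k+K'}$. These intervals are disjoint, so $L_{k+K'}\le(1-c)L_k$. It follows that $m^n\delta_n\le Ce^{-cn}\delta_0$, that is,
\[
h_n-h_0\ge n\log m+cn-C .
\]
For large $n$ this contradicts \eqref{eq:slow}.
\end{proof}

\section{Baumslag--Solitar groups and other $3$--manifolds}\label{sec:other}

\begin{prop}\label{prop:other}
Let $M$ be a closed orientable aspherical $3$--manifold that is not a $\Sol$ manifold. Then there is no regular map $f\colon\Gamma\to\widetilde M$.
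\end{prop}

\begin{proof}
Euclidean and Nil manifolds are excluded because $\Gamma$ has exponential growth. The geometry $\widetilde{SL}_2$ is quasi-isometric to $\HH^2\times\R$. So by geometrization, after passing to a finite cover, we may assume that a possibly empty family of incompressible tori cuts $M$ into hyperbolic pieces and products of a hyperbolic surface with a circle; see \cite{AFW}.

The tori lift to \emph{planes}, which cut $\widetilde M$ into a tree of \emph{chambers}. With its path metric, each chamber is uniformly bilipschitz either to the complement of disjoint horoballs in $\HH^3$, or to $Q\times\R$, where $Q\subset\HH^2$ is convex with geodesic, possibly empty, boundary. Planes and chambers are undistorted in $\widetilde M$ by \cite{KL}. Suppose $f$ is regular, and let $n$ be large. The set $f(B_n)$ has diameter at most $Cn$. So at most $Cn^2$ vertices of $B_n$ are mapped within a fixed distance of any one plane.

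Choose a chamber $X$ such that each component of $\widetilde M\setminus X$ contains the images of at most half of the roots. By Lemma~\ref{lem:cut} and the preceding estimate, each component in fact contains fewer than $1/10$ of them. Let $p\colon X\to Y$ be the inclusion in $Y=\HH^3$ or the projection to $Y=\HH^2$. Define $\pi\colon B_n\to Y$ as follows. If $f(g)\in X$, put $\pi(g)=p(f(g))$. For each component of $\widetilde M\setminus X$ that meets $f(B_n)$, choose a point $q$ of its bounding plane within distance $C$ of $f(B_n)$, and put $\pi(g)=p(q)$ for all $g$ mapped into that component. Each fiber of $\pi$ contains at most the proportion $1/10+o(1)$ of the roots.

By the centerpoint theorem in the Klein model, there is $o\in Y$ such that every closed half-space containing $o$ contains the $\pi$--images of at least a quarter of the roots. Let $\Pi$ be a random geodesic hyperplane through $o$. Almost surely $\Pi$ meets $\pi(B_n)$ at most in $o$. So the preimage $A\subset B_n$ of an open side of $\Pi$ satisfies the hypothesis of Lemma~\ref{lem:cut}.

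Consider a step joining $A$ to its complement. Its endpoints are not mapped to the same component of $\widetilde M\setminus X$, so both are mapped within distance $C$ of $X$. For each vertex $g$ mapped within this distance of $X$, choose $\bar g\in X$ within distance $C$ of $f(g)$. Take $\bar g=f(g)$ if $f(g)\in X$, and otherwise take $\bar g$ on the plane separating $f(g)$ from $X$. We now count the endpoints of such steps.

\step{Case 1: $X=Q\times\R$.}

By convexity, $\Pi$ crosses at most two boundary lines of $Q$. Unless $\bar g$ lies on one of the corresponding planes, the points $p(\bar g)$ and $\pi(g)$ are on the same side of $\Pi$. So each endpoint is mapped within distance $C$ of one of these planes or of $(\Pi\cap Q)\times\R$. Since $X$ is undistorted, there are at most $Cn^2$ endpoints.

\step{Case 2: $X\subset\HH^3$.}

Two points at distance at most $Cn$ along a horosphere are at hyperbolic distance at most $C\log n$. So $\pi(g)$ is within $C\log n$ of $\bar g$, and for each endpoint $g$ the point $\bar g$ is within $C\log n$ of $\Pi$. A point at distance $d$ from $o$ is within distance $R$ of $\Pi$ with probability at most $Ce^{R-d}$. At most $\min\{Ce^{2d},|B_n|\}$ of the points $\bar g$ lie within distance $d$ of $o$. Summing over $d$, we find that the expected number of endpoints is at most $Cn^C|B_n|^{1/2}$.

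In both cases some $\Pi$ gives $o(N)$ endpoints, contrary to Lemma~\ref{lem:cut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BS}]
By Lemma~\ref{lem:GBS}, it suffices to treat $\Gamma=\BS(1,m)$. This group is one-ended, so by Lemma~\ref{lem:closed} we may take the target to be $\widetilde M$ with $M$ closed, orientable, and aspherical. Theorem~\ref{thm:Sol} excludes $\Sol$ manifolds, and Proposition~\ref{prop:other} excludes all others.
\end{proof}

\section{Virtual $3$--manifold groups}\label{sec:virtual}

\subsection{Background on graphs of groups}

We use three known results. The first two are due to Wise \cite{Wise}.

\begin{thm}[Quasiconvex hierarchies]\label{thm:QVH}
A hyperbolic group that splits as a finite graph of virtually compact special groups with quasiconvex edge groups is virtually compact special.
\end{thm}

\begin{thm}[Omnipotence]\label{thm:omni}
Let $H$ be a virtually compact special hyperbolic group. Let $c_1,\dots,c_k\in H$ have infinite order, and suppose that no two of them have conjugate nontrivial powers. There is $K$ such that, for all positive multiples $n_1,\dots,n_k$ of $K$, some normal subgroup $H_0$ of finite index satisfies $H_0\cap\la c_i\ra=\la c_i^{n_i}\ra$ for all $i$.
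\end{thm}

After replacing $K$ by a multiple, we may require that $H_0$ lie in any given finite-index subgroup, by intersecting with its normal core. The third result goes back to Shenitzer and Swarup; see \cite{Wilton,Touikan}.

\begin{lem}\label{lem:ends}
Let $G$ be the fundamental group of a finite graph of finitely generated torsion-free groups with infinite cyclic edge groups, and suppose $G$ is not cyclic. Then $G$ is one-ended if and only if no vertex group splits over the trivial group relative to its incident edge groups.
\end{lem}

We also use a standard way to build finite covers. Suppose a finite-index normal subgroup is chosen in each vertex group of a finite graph of groups, so that the two subgroups at the ends of each edge have the same intersection with the edge group. The quotient graph of finite groups has virtually free fundamental group. The preimage of a free normal subgroup of finite index is a finite-index subgroup whose vertex groups are the conjugates of the chosen subgroups. We say that it is obtained by \emph{matching}.

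\subsection{Hyperbolic groups}

The following proposition assembles results of other authors. The reduction to Cannon's conjecture follows Ha\"issinsky \cite{Hai}.

\begin{prop}\label{prop:hyp}
Let $H$ be a torsion-free hyperbolic group that coarsely embeds in a $3$--manifold group. Then $H$ is virtually compact special. If $H$ is one-ended, then it is virtually a convex cocompact Kleinian group.
\end{prop}

\begin{proof}
By Grushko's theorem and Theorem~\ref{thm:QVH}, we may assume that $H$ is one-ended. By Lemma~\ref{lem:closed}, it coarsely embeds in a contractible $3$--manifold with cocompact isometry group. The van Kampen obstruction of \cite{BKK} then shows that $\partial H$ contains no nonplanar graph. The boundary is a Peano continuum without cut points \cite{BM,Swarup}, so it embeds in $S^2$ by Claytor's theorem \cite{Claytor}.

By strong accessibility \cite{LT}, the group $H$ has a finite hierarchy of splittings over cyclic subgroups whose terminal groups are free groups, surface groups, or one-ended groups with no cyclic splitting. All groups in the hierarchy are quasiconvex. Let $L$ be a terminal group of the last kind. Its boundary is planar and has no local cut point \cite{Bowditch}. If $\partial L$ has dimension two, then it contains an open disc and so is $S^2$ \cite{KB}. Otherwise $\partial L$ is a Sierpi\'nski carpet, and $L$ is quasiconvex in a torsion-free hyperbolic group with boundary $S^2$ \cite{KK00}.

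A hyperbolic group with boundary $S^2$ acts properly and cocompactly on $\HH^3$ by \cite{OAI}. In the torsion-free case, it and its quasiconvex subgroups are therefore virtually compact special \cite{Agol,Wise}. Theorem~\ref{thm:QVH} now shows that $H$ is virtually compact special. Finally, a torsion-free one-ended hyperbolic group with planar boundary that acts geometrically on a $\mathrm{CAT}(0)$ cube complex is virtually a convex cocompact Kleinian group \cite{Hai}.
\end{proof}

If $H$ is already known to be virtually compact special, then only the first paragraph and the last sentence of this proof are needed.

\begin{lem}\label{lem:pared}
Let $H$ be a noncyclic torsion-free hyperbolic group. Let $\la c_1\ra,\dots,\la c_k\ra$, with $k\ge1$, be pairwise nonconjugate maximal cyclic subgroups, and let $\mathcal C$ be the set of their conjugates. Suppose that the double $D$ of $H$ along $\la c_1\ra,\dots,\la c_k\ra$ is one-ended and coarsely embeds in a $3$--manifold group. Then for every sufficiently divisible $n$ there is a finite-index normal subgroup $H_n$ of $H$ with the following properties.
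\begin{enumerate}
\item $H_n\cap\la c\ra=\la c^n\ra$ for each $\la c\ra\in\mathcal C$.
\item $H_n=\pi_1(M)$ for a compact orientable $3$--manifold $M$, and the $H_n$--conjugacy classes of these subgroups $\la c^n\ra$ are represented by disjoint simple closed curves on $\partial M$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $D$ is hyperbolic by \cite{BF}, and $H$ is quasiconvex in it. By Proposition~\ref{prop:hyp}, a finite-index subgroup $D'$ is a convex cocompact subgroup of $\mathrm{PSL}_2(\mathbb C)$. Identify $\partial D$ with its limit set. The group $H'=H\cap D'$ is convex cocompact, with domain of discontinuity $\mathcal O=S^2\setminus\partial H$.

The edges of the Bass--Serre tree of $D$ at the vertex fixed by $H$ correspond to the subgroups $\la c\ra\in\mathcal C$. Each such edge divides $D$ into two quasiconvex halves, whose limit sets meet exactly in the fixed points $c^\pm$; see \cite{Bowditch}. Let $U_c$ be the limit set of the half not containing $H$, with $c^\pm$ removed. The sets $U_c$ are nonempty, pairwise disjoint, and contained in $\mathcal O$. Each is open and closed in $\partial D\setminus\{c^\pm\}$.

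Let $U$ be a component of $U_c$. The group $\la c\ra$ acts freely, properly, and cocompactly on the locally connected space $\partial D\setminus\{c^\pm\}$. So the stabilizer of $U$ in $\la c\ra$ acts cocompactly on $U$. This stabilizer is nontrivial, since otherwise $U$ would be compact and open in the connected space $\partial D$. The $H'$--translates of $U$ are disjoint or equal, and the stabilizer of $U$ in $H'$ is a nontrivial subgroup of $\la c\ra$.

Choose one such $U$ for each of the finitely many $H'$--orbits in $\mathcal C$. Their images in the closed surface $\mathcal O/H'$ are disjoint compact connected sets. Thicken them to disjoint connected subsurfaces, so slightly that the component of the preimage containing $U$ has the same stabilizer as $U$. The fundamental group of each subsurface is generated by simple closed curves. So each subsurface contains a simple closed curve that represents a nontrivial power $c^d$.

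By Proposition~\ref{prop:hyp} and Theorem~\ref{thm:omni}, for sufficiently divisible $n$ there is a finite-index normal subgroup $H_n$ of $H$, contained in $H'$, that satisfies (1). Take $n$ divisible by all the exponents $d$, and put $M=(\HH^3\cup\mathcal O)/H_n$. The components of the preimages of our curves in $\partial M$ are disjoint and simple. Among them is a representative of each conjugacy class in (2).
\end{proof}

\subsection{The classification theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A group is quasi-isometric to each of its finite-index subgroups, which proves one direction. Conversely, suppose $G\in\cG$ coarsely embeds in a $3$--manifold group. Then so does each finitely generated subgroup of $G$.

\step{Step 1: Reduction to one-ended groups.}

Refine the splitting of $G$ by the Grushko decomposition of each vertex group relative to its incident edge groups, and cut along the edges with trivial group. By Lemma~\ref{lem:ends}, this expresses $G$ as a free product of cyclic groups and one-ended groups in $\cG$. A free product of finitely many virtual $3$--manifold groups is virtually a $3$--manifold group, by matching and taking connected sums. So assume that $G$ is one-ended and that all edge groups are infinite cyclic. By Proposition~\ref{prop:hyp}, we may assume that there is at least one edge.

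\step{Step 2: The Seifert pieces.}

The edges of the Bass--Serre tree whose stabilizers lie in a given commensurability class form a subtree, called a \emph{cylinder}. Form the bipartite tree of cylinders \cite{GL}. Its vertices are the cylinders and the original vertices with noncyclic stabilizer, and its edges record incidence. Call the vertices of the second kind \emph{hyperbolic}. The edges at a hyperbolic vertex are stabilized by distinct maximal cyclic subgroups of the vertex group.

The stabilizer $P$ of a cylinder acts on the cylinder cocompactly with infinite cyclic stabilizers. So $P$ is a generalized Baumslag--Solitar group. By Lemma~\ref{lem:GBS} and Theorem~\ref{thm:BS}, it is virtually $F\times\Z$. Let $c$ generate an edge group of the cylinder. By the remark after Lemma~\ref{lem:GBS}, each of finitely many generators of $P$ normalizes a nontrivial subgroup of $\la c\ra$. Hence some power $z$ of $c$ generates a normal subgroup of $P$ that lies in every incident edge group. For each $n\ge1$, the quotient $P/\la z^n\ra$ acts cocompactly on the cylinder with finite stabilizers, so it is virtually free. Thus $P$ has a finite-index normal subgroup of the form $F\times\la z^n\ra$, with $F$ free, that meets each incident edge group in $\la z^n\ra$.

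The hyperbolic vertex groups are virtually compact special by Proposition~\ref{prop:hyp}. Take $n$ sufficiently divisible and apply Theorem~\ref{thm:omni} to them. After matching, we may replace $G$ by a finite-index subgroup in which each cylinder group has the form $F\times\la z\ra$ and all its incident edge groups equal $\la z\ra$. If there is no hyperbolic vertex, then $G=F\times\Z$ and we are done.

Now collapse all edges incident to cylinder vertices with $F=1$. The new vertex groups are hyperbolic by \cite{BF}, since distinct edges at a hyperbolic vertex have trivially intersecting stabilizers. Distinct edges at a new vertex still lead to distinct cylinders, so they are still stabilized by distinct maximal cyclic subgroups. If no cylinder vertex remains, then $G$ is hyperbolic and Proposition~\ref{prop:hyp} applies. So assume that there are cylinder vertices, and that $F\ne1$ at each of them.

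\step{Step 3: The hyperbolic pieces.}

Let $H$ be a hyperbolic vertex group, with incident edge groups $\la c_1\ra,\dots,\la c_k\ra$, and let $D$ be its double along these subgroups. Since $G$ is one-ended, two applications of Lemma~\ref{lem:ends} show that $D$ is one-ended.

We claim that $D$ embeds in $G$. Subdivide the $i$th edge of the double by a vertex with group $\la c_i\ra$. Map both copies of $H$ identically to the vertex $H$ of $G$, and map the $i$th new vertex into the adjacent cylinder group $F\times\la c_i\ra$. Map both halves of the $i$th edge to the $i$th edge at $H$, twisting one of them by a nontrivial element $u\in F$. As $u$ commutes with $c_i$, this defines a morphism of graphs of groups. It is injective on vertex groups. It is locally injective on Bass--Serre trees, because the cosets $\la c_i\ra$ and $u\la c_i\ra$ are distinct. Hence $D\to G$ is injective, and Lemma~\ref{lem:pared} applies to $H$.

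\step{Step 4: Construction of the $3$--manifold.}

Choose one $n$ that is sufficiently divisible for all hyperbolic vertices. Match the subgroups $H_n$ of Lemma~\ref{lem:pared} with the subgroups $F\times\la z^n\ra$ of the cylinder groups, obtaining a finite-index subgroup $G_0$ of $G$.

Each hyperbolic vertex group of $G_0$ is the fundamental group of a compact $3$--manifold in which the incident edge groups are carried by disjoint annuli in the boundary. Each cylinder group is $\pi_1(\Sigma\times S^1)$ for a compact surface $\Sigma$ with nonempty boundary. Its incident edge groups are generated by the fiber, so they too are carried by disjoint annuli in the boundary. Glue the annuli in pairs, by homeomorphisms that induce the edge identifications. The result is a compact $3$--manifold, and its fundamental group is $G_0$ by van Kampen's theorem.
\end{proof}

If the original vertex groups are virtually compact special, then by Theorem~\ref{thm:QVH} so is every group to which Proposition~\ref{prop:hyp} was applied. In that case the proof does not use \cite{OAI}.

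\end{document}
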